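# Gomory–Hu trees of surface graphs: a short deterministic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borradaile, Eppstein, Nayyeri and Wulff-Nilsen showed that a Gomory–Hu tree of an $n$-vertex graph of genus $g$ can be computed in $2^{O(g^2)}n\log^3 n$ time. We give a simpler proof, including the planar case. It is a divide and conquer on ordinary graphs, without dense distance graphs, implicit flows or region trees. It also needs no uniqueness of minimum cuts or shortest paths, so the algorithm is deterministic.

## 1. Introduction

A *Gomory–Hu tree* of an edge-weighted graph is a weighted tree on the same vertices with the following property. For any two vertices $a,b$, deleting a lightest edge of the tree path between them gives a minimum $a$–$b$ cut of the graph, and the edge has the weight of that cut.

**Theorem 1.** *Let $G$ be a simple undirected $n$-vertex graph with non-negative real edge weights, embedded on an orientable surface of genus $g$. A Gomory–Hu tree of $G$ can be computed deterministically in $2^{O(g^2)}n\log^3 n$ time.*

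A Cartesian tree built on the output answers minimum-cut queries in constant time and $O(n)$ space [DLW14].

### Previous work

Gomory and Hu [GH61] built the tree with $n-1$ minimum-cut computations. For planar graphs, Borradaile, Sankowski and Wulff-Nilsen [BSW15] achieved $O(n\log^4 n)$ time with randomization and $O(n\log^6 n)$ without it.

Borradaile, Eppstein, Nayyeri and Wulff-Nilsen [BENW16] proved the time bound of Theorem 1. They assume unique minimum cuts and shortest paths, which they enforce by random perturbation. To our knowledge their bound is still the best, even for $g=0$, and theirs is its only proof.

Later results do not imply it. Algorithms for general graphs take $m^{1+o(1)}$ time [ALPS23, A+25]. The simple reduction to maximum flow in [PKYY25] has polylogarithmic overhead only for unweighted graphs. The planar data structure of [F+26] is approximate.

### What is new

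The running time is unchanged. The contributions are a simpler proof and the removal of randomization and uniqueness assumptions.

| Task | [BENW16], building on [BSW15] | This paper |
|---|---|---|
| Represent the outside of a piece | Internal and external dense distance graphs; the Fakcharoenphol–Rao Dijkstra algorithm | An explicit planar grid |
| Find the missing cuts | Region subpieces; the implicit flows of Łącki et al.; residual reachability through holes | Ordinary planar minimum cuts |
| Insert the cuts | Region trees stored as top trees; searches along recursively compressed paths | Extend two trees (Lemma 5) and merge them (Lemma 3) |
| Lower the genus | Tight cycles and cycle–path pairs on surfaces with boundary | Delete edges, or reroute edges through one new vertex |
| Combine the planar solutions | A separate dynamic-tree algorithm for non-crossing cuts | Lemma 3 again |

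No lemma of [BENW16] or [BSW15] is assumed. The proof uses the classical Gomory–Hu theorem and five standard subroutines, stated in Section 2. None of the five concerns all-pairs cuts.

### Borrowed ideas

Working up a separator hierarchy, with at most one unseparated pair left in each node, comes from [BSW15]. Reducing to many planar instances and merging their trees comes from [BENW16], as does the idea behind Case 1 of Lemma 10. Lemma 9 adapts an exchange argument of [EFN12, BENW16] to allow ties.

Lemma 3 is a fast implementation of Gusfield's rule [Gus90]; see [AKT20] for a related randomized construction. The grid in Lemma 4 is essentially that of [GHP20, CO20], and we derive it from the circular decomposition of metrics [CF98]. Cut-preserving compression was applied to all-pairs cuts in bounded treewidth by [ACZ98]. The recursion in Lemma 5 is the one used for facility location and labeling on trees [Kol79, FPTZ10].

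## 2. Conventions and tools

Arithmetic operations take unit time. Intermediate graphs may have parallel edges, and loops are discarded. We write $|G|$ for the number of vertices plus edges of $G=(V,E,w)$.

A *cut* is a vertex set $X$, identified with its complement when convenient. Its edge set is $\delta(X)$ and its weight is $c(X)=w(\delta(X))$. The weight of a minimum $a$–$b$ cut is $\lambda(a,b)$. Cut weight is submodular:
$$c(X\cap Y)+c(X\cup Y)\le c(X)+c(Y).$$

We may delete zero-weight edges, solve each component, and join the resulting trees by zero-weight edges. So **graphs are connected and have positive weights** unless stated otherwise. Both sides of a minimum $a$–$b$ cut are then connected, since a component containing neither $a$ nor $b$ could profitably switch sides. Hence the edge set of the cut is a *bond*: deleting any proper subset of it leaves the graph connected.

### Terminals and trees

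Let $U\subseteq V$ be a set of *terminals*. The *trace* of a cut $Y$ is $Y\cap U$. For $X\subseteq U$, let $c^U(X)$ be the least weight of a cut with trace $X$. A graph *mimics* $G$ on $U$ if it contains $U$ and has the same function $c^U$. It then mimics $G$ on every subset of $U$.

A *tree on $V$* is a tree together with a map from $V$ to its nodes. A node *holds* the vertices mapped to it. An edge *displays* the cut obtained by deleting it from the tree. A *branch* at a node $x$ is the set of vertices held by one component of the tree minus $x$.

A *Gomory–Hu tree for $U$* is a weighted tree with node set $U$ in which every edge $ab$, displaying $X\subseteq U$, has weight $c^U(X)=\lambda(a,b)$. This notion depends only on $c^U$. For any two terminals $a,b$, a lightest edge on their tree path has weight $\lambda(a,b)$. Indeed, every edge on the path has the weight of some $a$–$b$ cut, and a minimum $a$–$b$ cut separates the ends of some edge on the path. For $U=V$ we obtain a tree as required by Theorem 1.

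**The Gomory–Hu theorem** ([GH61]; see also [CCPS98, §3.5]). Start with one node holding $V$. A *step* chooses a node $x$, two terminals $a,b$ held by $x$, and a minimum $a$–$b$ cut $X$ that splits no branch at $x$. It replaces $x$ by two nodes joined by an edge of weight $c(X)$, and distributes the vertices and branches of $x$ according to $X$. *Once every node holds exactly one terminal, the tree is a Gomory–Hu tree for $U$.*

We call any tree obtained by such steps a *partial tree for $U$*. A step does not change the cuts displayed by older edges.

### Subroutines

Here $N$ is the size of the input graph, and weights are non-negative.

**(T1) Cycle separators** [Mil86]. Consider a 2-connected plane graph with faces of bounded size and weights on its vertices. In $O(N)$ time one can find a simple cycle of length $O(\sqrt N)$ with at most $2/3$ of the weight strictly on either side. Parallel edges are allowed, as they can be subdivided.

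**(T2) Distances on a face** [Kle05]. All distances among $q$ vertices on one face of a plane graph can be computed in $O((N+q^2)\log N)$ time.

**(T3) One planar cut** [Rei83]. A minimum $a$–$b$ cut of an undirected planar graph can be computed in $O(N\log^2N)$ time.

**(T4) Sources and sinks on a face** [BH13, after MN95]. If all sources and sinks lie on one face of a plane graph, a maximum flow can be computed in $O(N\log N)$ time. This gives a minimum cut separating the sources from the sinks.

**(T5) Lightest homologous subgraphs** [EN11, CEFN23]. Let $G$ be cellularly embedded on an orientable surface of genus $g$. A *cocycle* is an edge set $Z$ whose dual $Z^*$ has even degree at every dual vertex. Two cocycles are in the same *class* if their symmetric difference is $\delta(X)$ for some $X$. There are $4^g$ classes, corresponding to the $\mathbb Z_2$-homology classes of the surface. A lightest cocycle in every class can be computed in $2^{O(g)}N\log N$ time.

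All five have deterministic implementations; for (T5) this uses [EFL18].

## 3. Merging cut trees

Every edge of a partial tree was created as a minimum cut for some pair of vertices, one on each side. So each branch $Y$ at a node contains a *witness* $y$ such that $Y$ is a minimum $y$–$y'$ cut for some $y'\notin Y$.

**Lemma 2** ([GH61, Gus90]). *Let a node $x$ of a partial tree hold $a$ and $b$, and let $X$ be any minimum $a$–$b$ cut. Move every branch at $x$ entirely to the side of $X$ containing its witness. The result is again a minimum $a$–$b$ cut.*

*Proof.* The branches are disjoint, so we move them one at a time. Let $Y$ have witness $y$, and assume $y\in X$ by complementing $X$ if necessary. Then $X\cap Y$ separates $y$ from $y'$, so $c(X\cap Y)\ge c(Y)$. Submodularity gives $c(X\cup Y)\le c(X)$. Since $a,b\notin Y$, the cut $X\cup Y$ still separates them. ∎

The next lemma permits the given cuts to cross.

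**Lemma 3 (merging).** *Let $T_1,\dots,T_k$ be weighted trees on $V$, each with at most $N$ nodes, where $N\ge |V|$. Let $U=U_1\cup U_2\subseteq V$. Suppose that*

1. *every tree edge weighs at least as much as the cut it displays, and*
2. *any two vertices $a,b$ of the same $U_i$ are separated by an edge of weight at most $\lambda(a,b)$ in some $T_j$.*

*In $O(kN\log^2N)$ time one can compute a partial tree for $U$ in which no node holds two vertices of the same $U_i$.*

*Proof.* Root each $T_j$ and number its nodes in preorder. The $j$-th *position* of a vertex is the number of the node holding it. Every cut displayed by $T_j$ has a side that is an interval of $j$-th positions.

Store, for each node, its ancestors at distances $1,2,4,\dots$ and a lightest edge on the way to each. Given $a,b$ in the same $U_i$, we can then find a lightest edge separating them, over all the trees, in $O(k\log N)$ time. By the two hypotheses, it has weight $\lambda(a,b)$ and displays a minimum $a$–$b$ cut.

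Now grow a partial tree. The *items* of a node are the vertices it holds and one token for each branch at it. A token has the positions of its branch's witness. Each node keeps its items in $k$ balanced search trees with subtree counts, one for each position. It also keeps lists of its vertices in $U_1$ and in $U_2$.

While some node holds two vertices of the same $U_i$, obtain a minimum cut for them as an interval. By Lemma 2, we can perform a step by dividing the node's items according to this interval. Each of the two resulting nodes also gets a token for the new edge. We count both groups of items and move only the smaller one into new search trees, at a cost of $O(k\log N)$ per item.

There are fewer than $N$ steps and at most $3N$ items. If the split node has $s$ items, the two resulting nodes have at most $s$ each, and the moved items land in a node with at most $s/2+1$. For $s\ge4$ this is at most $3s/4$, so each item makes $O(\log N)$ such moves. A step with $s\le3$ moves one item. The time bound follows. ∎

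## 4. Planar graphs

To compute a Gomory–Hu tree for $U=U_1\cup U_2$, we *compress* the graph outside $U$. We *extend* recursively computed trees for $U_1$ and $U_2$ to the compressed graph and merge them. Every node then holds at most two terminals, so one ordinary minimum cut per node *finishes* the tree.

### 4.1 Compressing

**Lemma 4.** *Let $H$ be planar, let $H[U]$ be connected, and let $k=|\delta(U)|$. In $O((|H|+k^2)\log|H|)$ time one can compute a planar graph $H'$ of size $O(|H[U]|+k^2)$ that mimics $H$ on $U$. Moreover, $H'[U]=H[U]$ and the vertices of $U$ keep their degrees.*

*Proof.* Draw $H$ on the sphere. Let $Q$ be a component of $H-U$ and put $q=|\delta(Q)|$. The values of $q$ over all components sum to $k$.

Both $Q$ and its complement are connected, so the dual of $\delta(Q)$ is a simple cycle. It bounds a disk containing exactly the vertices of $Q$. Subdivide each edge of $\delta(Q)$ where it crosses the boundary of the disk, giving both halves the old weight. Call the new vertices *ports* and number them $1,\dots,q$ in cyclic order. It suffices to replace the graph in the disk by one of size $O(q^2)$ that mimics it on the ports.

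*Only dual distances matter.* Let *gap* $i$ be the boundary arc from port $i$ to port $i+1$, with indices modulo $q$. Let $d(i,j)$ be the least total weight of edges crossed by a curve in the disk that joins gap $i$ to gap $j$ and avoids the vertices. These are distances between vertices on one face of the dual graph of the disk, so (T2) computes them.

For a set $X$ of ports, let $O$ be the set of gaps with exactly one end in $X$. By planar duality, an edge set $F$ is the edge set of a cut with trace $X$ exactly when every face of the disk meets $F\cup O$ an even number of times. Equivalently, $F^*$ decomposes into cycles and paths that pair up the gaps in $O$. The least weight of such an $F$ is the least $d$-weight of a perfect matching of $O$. So any graph in the disk with the same function $d$ will do.

*Realizing $d$.* For distinct ports $p,r$, put
$$\alpha_{pr}=\tfrac12\bigl(d(p,r)+d(p-1,r-1)-d(p-1,r)-d(p,r-1)\bigr).$$
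A dual path from gap $p$ to gap $r$ meets every dual path from gap $p-1$ to gap $r-1$. Exchanging their tails shows that $\alpha_{pr}\ge0$. For $1\le i<j\le q$, telescoping gives
$$\sum_{p=i+1}^{j}\ \sum_{r=j+1}^{i+q}\alpha_{pr}=d(i,j).\tag{1}$$

View the disk as the upper half-plane with its point at infinity, and put port $p$ at $(p,0)$. The *tent* over $[p,r]$ rises from $(p,0)$ with slope $1$ and descends to $(r,0)$ with slope $-1$. The tents over all pairs of ports form a grid with $q(q+1)/2$ vertices:

```
      /\
     /\/\
    /\/\/\
    1 2 3 4
```

Give each grid edge the sum of $\alpha_{pr}$ over the tents containing it. Running sums compute these weights in $O(q^2)$ time.

A curve from gap $i$ to gap $j$ must cross every tent with exactly one end in $\{i+1,\dots,j\}$. The tent-shaped curve over $[i+\frac12,j+\frac12]$ crosses each of these once and crosses no other tent. By (1), the grid has the same function $d$.

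Make this replacement for every $Q$. Finally, delete zero-weight edges and any components that miss $U$. ∎

### 4.2 Extending

**Lemma 5.** *Let $H$ be a planar graph of size $N$, let $H[U]$ be connected, and let $T$ be a tree with node set $U$. In $O(N\log^2N)$ time one can assign the other vertices of $H$ to nodes of $T$ so that every edge displays a lightest cut with its trace.*

*Proof.* Let $H/U$ be the graph obtained by identifying all terminals. For the recursion we assume only that weights are positive and that $H/U$ is connected and planar.

We may assume that $T$ has maximum degree three. To arrange this, expand its high-degree nodes into paths, add the new nodes to $H$ as isolated terminals, and contract the paths again at the end. We may also discard edges between terminals, since their contribution to a cut is fixed by its trace.

If $T$ has one node, assign everything to it. Otherwise choose an edge $st$ that splits $T$ into subtrees $T_s\ni s$ and $T_t\ni t$, each with at most $3/4$ of the nodes. Let $U_s$ and $U_t$ be their node sets.

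Compute a lightest cut $X$ with trace $U_s$, as follows. In a plane drawing of $H/U$, remove a small disk around the vertex $U$. Every edge at a terminal now has its own endpoint on a common face. Make that endpoint a source if the terminal is in $U_s$ and a sink otherwise, and apply (T4).

Recurse on $T_s$ with all vertices outside $X$ merged into $s$. Recurse on $T_t$ with all of $X$ merged into $t$.

*The hypothesis is preserved.* Every component of either side of $X$ contains a terminal, since otherwise moving it across would make the cut lighter. So identifying the terminals of either new instance gives a graph obtained from $H/U$ by contracting edges. That graph is connected and planar.

*The result is correct.* The edge $st$ displays $X$. Consider an edge of $T_s$, let $R\subset U_s$ be its side not containing $s$, and let $Y$ be a lightest cut with trace $R$. Since $X\cup Y$ has trace $U_s$, we have $c(X\cup Y)\ge c(X)$. Submodularity gives $c(X\cap Y)\le c(Y)$. Thus some lightest cut with trace $R$ lies inside $X$ and survives the merging. The argument for $T_t$ is symmetric.

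*Time.* There are $O(\log N)$ levels. At each level a non-terminal belongs to at most one instance. Every retained edge has a non-terminal end, so it belongs to at most two. Each level therefore costs $O(N\log N)$. ∎

### 4.3 Finishing

**Lemma 6.** *Let $H$ be a planar graph of size $N$, and let $T$ be a partial tree for $U$ with at most two terminals per node. Then $T$ can be completed to a Gomory–Hu tree for $U$ in $O(N\log^2N)$ time.*

*Proof.* For a subtree $S$ of $T$, define $H_S$ as follows: for each component of $T-S$, contract the set of vertices it holds; then merge parallel edges. Each contracted set is a side of a minimum cut and hence connected. So $H_S$ is simple and planar, and its size is linear in its number of vertices.

That number is at most the number of vertices held by $S$ plus the number of tree edges leaving $S$. Consequently, for any family of disjoint subtrees, the graphs $H_S$ have total size $O(N)$.

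We construct $H_x$ for every single node $x$ by centroid recursion, starting from $S=T$. Given $H_S$, choose a centroid $x$ of $S$. Form $H_x$ and the graphs $H_{S'}$ for all components $S'$ of $S-x$, and recurse on the latter. An edge of $H_S$ survives in at most three of these graphs: $H_x$ and one graph for each endpoint. Each of the $O(\log N)$ levels thus takes $O(N\log N)$ time, including sorting to merge parallel edges.

For each node $x$ holding two terminals $a,b$, compute a minimum $a$–$b$ cut of $H_x$ by (T3). It splits no branch at $x$, and by Lemma 2 it is minimum in $H$. A step at one node does not change the branches at other nodes, so we can perform all these steps. The calls to (T3) have total size $O(N)$. ∎

### 4.4 Choosing the terminal sets

We need a separator hierarchy of a standard kind. No bound on the number of holes in a piece is required.

**Lemma 7.** *Let $G$ be a planar $n$-vertex graph of maximum degree three. In $O(n\log n)$ time one can build a binary tree of vertex sets, called pieces, with root $V$ and depth $O(\log n)$, such that:*

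- *every piece induces a connected subgraph;*
- *every internal piece is the union of its two children, and every leaf has size $O(1)$;*
- *the pieces at any one depth satisfy $\sum_U\bigl(|U|+|\delta(U)|^2\bigr)=O(n)$.*

*Proof.* Let $\partial U$ be the set of vertices of $U$ with a neighbor outside $U$. To split $U$, put a new vertex in every face of $G[U]$ and join it to every corner of that face. All faces become triangles, and the graph is 2-connected. Apply (T1), with unit weights on $U$ at even depths and on $\partial U$ at odd depths. The cycle has at most $\kappa\sqrt{|U|}$ vertices, for a constant $\kappa$.

The children $U_1,U_2$ consist of the vertices of $U$ in the two closed disks bounded by the cycle. We stop when $|U|\le(12\kappa)^2$. A split at even depth leaves children of size at most $\frac34|U|$, so the depth is $O(\log n)$.

*Connectivity.* The triangulation in each closed disk is connected. The triangles of that disk at an added vertex form a fan or a full wheel, whose outer edges belong to $G[U]$. Any path through the added vertex can be rerouted along these edges. Hence $G[U_i]$ is connected.

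*Sizes.* Give the root mass $n$, and divide each piece's mass between its children in proportion to their sizes. From $U$ to a child, the ratio of size to mass is multiplied by
$$\frac{|U_1|+|U_2|}{|U|}\le 1+\frac{\kappa}{\sqrt{|U|}}.$$
Sizes decrease geometrically along every root-to-leaf path, so the product of these factors is $O(1)$. Thus $\sum|U|=O(n)$ at each depth. This also gives the construction time.

*Boundaries.* Let $b=|\partial U|$, and let $b_i$ count the vertices of $\partial U$ strictly on side $i$. Then $|\partial U_i|\le b_i+\kappa\sqrt{|U|}$. We always have $b_1^2+b_2^2\le b^2$, and at odd depths $b_1^2+b_2^2\le\frac23b^2$.

Let $\beta_j$ be the Euclidean norm of the vector of values $|\partial U|$ at depth $j$. The triangle inequality and the size bound give
$$\beta_{j+1}\le\theta_j\beta_j+O(\sqrt n),$$
where $\theta_j=1$ for even $j$ and $\theta_j=\sqrt{2/3}$ for odd $j$. Since $\beta_0=0$, we get $\beta_j=O(\sqrt n)$ for all $j$. Finally, $|\delta(U)|\le3|\partial U|$. ∎

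### 4.5 The planar algorithm

**Proposition 8.** *A Gomory–Hu tree of a planar graph $G$ of size $N$ can be computed in $O(N\log^3N)$ time.*

*Proof.* We may assume maximum degree three. Otherwise, expand each high-degree vertex into a path, respecting the embedding, with edge weights $W>w(E)$. Two copies of one vertex have $\lambda\ge W$. Copies of different vertices keep their old minimum cuts, of weight less than $W$. So contracting the edges of weight at least $W$ in a Gomory–Hu tree of the expanded graph gives one for the original graph.

Build the pieces of Lemma 7, and put $N_U=|U|+|\delta_G(U)|^2$.

*Top-down.* Set $H_V=G$. For each child $U_i$ of $U$, apply Lemma 4 to $H_U$ and $U_i$ to obtain $H_{U_i}$. Lemma 4 preserves induced subgraphs and degrees, so $U_i$ is connected in $H_U$ and has $|\delta_G(U_i)|$ outgoing edges there. By induction, every $H_U$ is planar, has size $O(N_U)$, and mimics $G$ on $U$.

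*Bottom-up.* We compute a Gomory–Hu tree for each piece $U$, working in $H_U$. At a leaf, $H_U$ has constant size. At an internal piece with children $U_1,U_2$, do the following.

1. Extend the two children's trees to all vertices of $H_U$ by Lemma 5. Every edge now displays a cut of exactly its own weight.
2. Merge the extended trees by Lemma 3. Its second hypothesis holds because the children's trees are Gomory–Hu trees for $U_1$ and $U_2$.
3. Every node now holds at most two vertices of $U$. Finish by Lemma 6.

The total time for both passes is $\sum_U O(N_U\log^2N)=O(N\log^3N)$. ∎

## 5. Lowering the genus

Let $G$ be cellularly embedded on an orientable surface $\Sigma$ of genus $g\ge1$. An edge is *inside* a vertex set if both its ends belong to that set. We write $\oplus$ for symmetric difference.

**Lemma 9.** *Let $B\ni b$ be an inclusion-minimal minimum $a$–$b$ cut, and let $M$ be a lightest cocycle in its class. If some cocycle $Z$ in that class has no edge inside $B$, then neither does $M$.*

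*Proof.* Write $M\oplus Z=\delta(J)$ with $b\notin J$, and put $I=J\cap B$. Split $\delta(I)$ into the set $F$ of edges going to $B\setminus I$ and the set $F'$ of edges leaving $B$. Since $Z$ has no edge inside $B$, the edges of $M$ inside $B$ are exactly $F$.

The cocycle $M\oplus\delta(I)$ is in the same class and weighs at most $w(M)-w(F)+w(F')$. Hence $w(F)\le w(F')$, and so
$$c(B\setminus I)=c(B)+w(F)-w(F')\le c(B).$$
Since $b\in B\setminus I$, the minimality of $B$ forces $I=\emptyset$. Therefore $F=\emptyset$. ∎

**Lemma 10.** *Let $G$ have $m$ edges. In $2^{O(g)}m\log m$ time one can compute $2^{O(g)}$ pairs $(G',\sigma)$, where $\sigma\ge0$ and $G'$ is a connected embedded graph of genus less than $g$. Each $G'$ has at most $2m$ edges and consists of $V$ and at most one further vertex. Moreover:*

1. *$c_G(Y\cap V)\le c_{G'}(Y)+\sigma$ for every pair and every cut $Y$ of $G'$;*
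2. *for any distinct $a,b\in V$, some pair satisfies $\lambda_{G'}(a,b)+\sigma\le\lambda_G(a,b)$.*

*Proof.* Use (T5) to find a lightest cocycle $M_\alpha$ in each class $\alpha$. We construct two kinds of pairs. It suffices to draw each $G'$ on a surface of smaller genus, because the rotation system of a drawing gives a cellular embedding of no larger genus.

*Deletion.* For each nonzero class $\alpha$ such that $G-M_\alpha$ is connected, take the pair $(G-M_\alpha,\,w(M_\alpha))$. Property 1 is immediate.

The nonempty even subgraph $M_\alpha^*$ contains a simple cycle, and this cycle misses $G-M_\alpha$. It does not separate $\Sigma$, since the ends of any edge it crosses remain connected in $G-M_\alpha$. Cutting along it and capping the two boundary circles lowers the genus.

*Rerouting.* For each two classes $\alpha,\beta$, consider a thin neighborhood of $M_\alpha^*\cup M_\beta^*$ in $\Sigma$. If some component has positive genus, choose one, and let $K^*$ be the dual subgraph it contains.

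While the neighborhood of $K^*$ has more than one boundary circle, connectivity gives an edge with different circles on its two sides. Remove that edge from $K^*$. This merges the two circles, keeps $K^*$ connected, and preserves the genus by Euler's formula. Using union–find on the circles, the process takes $O(m\log m)$ time.

We obtain $K\subseteq M_\alpha\cup M_\beta$ such that the neighborhood of $K^*$ has positive genus and one boundary circle. Collapsing this neighborhood to a point $z$ gives a closed orientable surface of smaller genus. The neighborhood meets $G$ only in the middle segments of the edges of $K$. So the collapse replaces each edge $uv\in K$ by two edges $uz,zv$. Give both the weight $w(uv)$, call the graph $G'$, and take the pair $(G',0)$. Property 1 holds because a cut separating $u$ from $v$ contains $uz$ or $zv$.

It remains to prove Property 2. Let $A\ni a$ and $B\ni b$ be the sides of a minimum $a$–$b$ cut of $G$, and put $S=\delta(B)$ and $\lambda=w(S)$.

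*Case 1: $S^*$ is not a single simple cycle.* Then $S$ is the disjoint union of two nonempty cocycles $Z_1,Z_2$. They are in the same class $\alpha$, which is nonzero because $S$ is a bond. Put $M=M_\alpha$.

Both $Z_1\oplus M$ and $Z_2\oplus M$ are edge sets of cuts, and their symmetric difference is $S$. A fixed $a$–$b$ path meets $S$ an odd number of times, so one of these cuts separates $a$ from $b$. Say it is the first. Then
$$\lambda\le w(Z_1\oplus M)\le w(Z_1)+w(M)\le w(Z_1)+w(Z_2)=\lambda.$$
Equality holds throughout. So $Z_1$ and $M$ are disjoint, and $Z_1\cup M$ is the edge set of a minimum $a$–$b$ cut. As $M$ is a proper subset of this bond, $G-M$ is connected. In $G-M$ the same cut weighs $\lambda-w(M)$. The deletion pair for $\alpha$ therefore satisfies Property 2.

*Case 2: $S^*$ is a single simple cycle.* It splits $\Sigma$ into two surfaces, made of the dual faces of $A$ and of $B$, whose genera sum to $g$. By symmetry, assume that the $A$-side has positive genus. That side contains two closed curves that cross exactly once. Let $\alpha,\beta$ be their classes. Pushing the curves onto the dual edges of the $A$-side shows that both classes contain cocycles with no edge inside $B$.

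The intersection number modulo 2 depends only on the classes, so it is 1 for $M_\alpha^*$ and $M_\beta^*$. It is always 0 on a surface whose components have genus zero. Hence the neighborhood of $M_\alpha^*\cup M_\beta^*$ has a component of positive genus, and a rerouting pair $(G',0)$ was constructed for $\alpha,\beta$.

Choose an inclusion-minimal minimum $a$–$b$ cut $B_0$ with $b\in B_0\subseteq B$. By Lemma 9, no edge of $M_\alpha\cup M_\beta$ is inside $B_0$. Thus every rerouted edge has at most one end in $B_0$. With $z$ placed outside $B_0$, rerouting does not change the weight of this cut, so $c_{G'}(B_0)=\lambda$. ∎

### Proof of Theorem 1

We use induction on $g$. Proposition 8 handles $g=0$.

For $g\ge1$, construct the pairs of Lemma 10. For each pair $(G',\sigma)$, recursively compute a Gomory–Hu tree of $G'$ and add $\sigma$ to all its edge weights. Regard it as a tree on $V$, in which the node $z$, if present, holds nothing.

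The two properties in Lemma 10 give the two hypotheses of Lemma 3, with $U_1=U_2=V$. Lemma 3 returns a partial tree with one vertex per node, which is a Gomory–Hu tree of $G$.

Let $t(g,m)$ be the time for graphs of genus at most $g$ with at most $m$ edges. Then $t(0,m)=O(m\log^3m)$ and
$$t(g,m)\le 2^{O(g)}\bigl(t(g-1,2m)+m\log^2m\bigr).$$
Hence $t(g,m)=2^{O(g^2)}m\log^3m$. By Euler's formula the input has $m=O(n+g)$ edges, which gives the stated bound. ∎
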